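\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cs}{\mathcal{C}^s(\Sigma)}
\newcommand{\tri}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}

\title{Exhausting the separating curve complex\\ by finite rigid sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the separating curve complex of a closed surface of genus $g\ge3$ is an increasing union of finite subcomplexes that are rigid with respect to all edge-preserving maps, and in particular with respect to locally injective maps. We also show that the finite rigid set of Huang and Tshishiku is homologically nontrivial.
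\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\Sigma$ be a closed, oriented surface of genus $g\ge3$, and let $\Cs$ be its complex of separating curves. We study when a map from a finite part of $\Cs$ back into $\Cs$ has to come from the extended mapping class group $\Mod^\pm(\Sigma)$.

Let $Z\subset\Cs$ be a subcomplex. A map $\phi:Z\to\Cs$ is \emph{edge preserving} if it takes adjacent vertices to adjacent vertices, that is, if it is a homomorphism of the underlying graphs. Nothing is required of a pair of intersecting curves: their images may be disjoint, or even equal. By contrast, a simplicial map is \emph{incidence preserving} if it takes intersecting curves to intersecting curves.

Huang and Tshishiku \cite{HT} constructed a finite subcomplex $Y^s\subset\Cs$ on which every incidence-preserving map agrees with an extended mapping class. Our main result removes the hypothesis on intersections, and it replaces one subcomplex by an exhaustion.

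\begin{mainthm}[Exhaustion by finite rigid sets]\label{thm:main}
For every $g\ge3$ there are finite subcomplexes $X_1\subset X_2\subset\cdots$ with union $\Cs$ such that, for each $m$, every edge-preserving map $X_m\to\Cs$ is the restriction of a unique $h\in\Mod^\pm(\Sigma)$. The same conclusion holds for every incidence-preserving map $X_m\to\Cs$.
\end{mainthm}

The $X_m$ are obtained by repeatedly expanding an explicit set of $2g+4$ curves; see \S\ref{sec:rigid-set}. One argument covers all $g\ge3$. This range is optimal, since in genus $2$ the complex is infinite and has no edges.

\begin{cor}\label{cor:main}
Let $g\ge 3$.
\begin{enumerate}[(i)]
\item Every edge-preserving map $\Cs\to\Cs$ is induced by a unique extended mapping class.
\item The complex $\Cs$ contains finite rigid sets of arbitrarily large diameter.
\end{enumerate}
\end{cor}

Part (ii) answers \cite[Question 1.5]{HT}.

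\begin{rmk}[Locally injective maps]
Finite rigidity is usually defined, following Aramayona--Leininger \cite{AL}, in terms of simplicial maps that are injective on the star of each vertex. Such maps are edge preserving, so Theorem \ref{thm:main} shows that $\Cs$ is finitely rigid in the usual sense. This was left open in \cite{HT}. Remark 1.3 of that paper asks the question for the particular set $Y^s$; we do not settle it for that set.
\end{rmk}

\begin{rmk}[Related results]
Apart from \cite{HT}, the closest earlier results are the following.
\begin{itemize}
\item The curve complex $\mathcal C(\Sigma)$ is exhausted by finite sets that are rigid for locally injective maps, by Aramayona--Leininger \cite{AL,AL2}. De Pool \cite{dP} proved the same for the nonseparating curve complex.
\item Edge-preserving self-maps are induced by homeomorphisms in the case of the curve graph (Hern\'andez Hern\'andez \cite{HH2}) and of the nonseparating curve graph (Irmak \cite{irmak}).
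\item Incidence-preserving self-maps of $\Cs$ are induced by homeomorphisms, by Brendle--Margalit \cite{BM} and Kida \cite{kida}. Such maps are injective, so Corollary \ref{cor:main}(i) contains this theorem for closed surfaces. We know of no earlier proof of Corollary \ref{cor:main}(i), even for injective maps.
\end{itemize}
All of these descend from Ivanov's computation of the automorphism group of $\mathcal C(\Sigma)$ \cite{ivanov}.
\end{rmk}

Our second result answers \cite[Question 1.4]{HT}, which asks whether $Y^s$ is homologically nontrivial. The corresponding question for $\mathcal C(\Sigma)$ was settled by Birman--Broaddus--Menasco \cite{BBM}.

\begin{mainthm}[An essential sphere]\label{thm:homology}
For $g\ge3$, the complex $Y^s$ contains a $(g-2)$-sphere with $2g-2$ vertices whose class in $H_{g-2}(\Cs;\Z)$ has infinite order.
\end{mainthm}

When $g=3$, we take $Y^s$ to mean the $24$-vertex complex of \cite[\S7]{HT}. The sphere also lies in $X_m$ for all large $m$. Its dimension is the lowest possible, because $\Cs$ is $(g-3)$-connected \cite{looijenga}.

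Kida's theorem also covers punctured surfaces, which suggests the following.

\begin{qu}
Does Theorem \ref{thm:main} hold for punctured surfaces of genus at least $3$?
\end{qu}

\subsection{Strategy of the proof}

We start from a set $F$ of $2g+4$ genus-1 curves. We enlarge it to sets $F\subset F^1\subset F^2\subset\cdots$ by adding, at each stage, the separating curves that are determined by disjointness from curves already present.

\paragraph{Step 1 (the expansions exhaust).} We show that $\bigcup_kF^k=\Cs$ (Theorem \ref{thm:exhaust}) by checking that the union is invariant under the Humphries generators.

\paragraph{Step 2 (a linear relation).} Consider a function on separating curves that has the same sum on every maximal simplex. Using the lantern relation, we show that its values on certain triples of curves $T^{-1}\alpha,\alpha,T\alpha$ are in arithmetic progression (Theorem \ref{thm:linear}). Here $T$ is a Dehn twist.

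\paragraph{Step 3 (sharing pairs).} Functions of this kind pull back under edge-preserving maps. We apply Step 2 to two of them, which record the genus of a curve and the homology that it cuts off. This shows that an edge-preserving map with a large enough domain preserves certain intersections, and then that it preserves any given sharing pair (Theorem \ref{thm:sharing}).

\paragraph{Step 4 (rigidity).} We deduce that such a map agrees with an extended mapping class on $F$ (Proposition \ref{prop:F}). By Step 1 the domain $F^k$ is large enough for large $k$, and agreement on $F$ then spreads to all of $F^k$.

\begin{rmk}[Comparison with earlier arguments]
The expansions in Step 1 are a variant of the rigid expansions of \cite{AL2}, and Theorem \ref{thm:exhaust} is the analogue of a theorem of Hern\'andez Hern\'andez \cite{HH1} for the curve graph, whose proof also uses the Humphries generators. Sharing pairs are due to Brendle--Margalit \cite{BM}, and they are used in \cite{HT} to recover a chain of curves, as in our Step 4. The main new ingredient is Step 2, which supplies the information about intersections that \cite{BM,HT,kida} assume. It is modeled on Gleason's theorem \cite{gleason} about functions with constant sum on orthonormal bases. Linear relations among symplectic summands of $H_1(\Sigma)$ also appear, for a different purpose, in work of Minahan--Putman \cite{MP}.
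\end{rmk}

\section{Background and terminology}\label{sec:background}

We use \cite{FM} for standard facts about surfaces, including the change of coordinates principle. The Dehn twist about a curve $x$ is written $T_x$.

\subsection{Curves and handles}

A \emph{curve} is an isotopy class of essential simple closed curves, and $i(\cdot,\cdot)$ is the geometric intersection number. We fix a hyperbolic metric and represent curves by geodesics. The vertices of $\Cs$ are the separating curves. Two of them are \emph{adjacent} if they are distinct and disjoint, and the simplices are the sets of pairwise adjacent vertices. We identify a set of vertices with the subcomplex that it spans.

A \emph{genus-1 curve} $\alpha$ is one that bounds a one-holed torus. This torus $\Sigma_\alpha$ is the \emph{handle} of $\alpha$. Its homology is a plane $V_\alpha\subset H_1(\Sigma;\Q)$ on which the algebraic intersection form $x\cdot y$ is nondegenerate. We use the following facts throughout.
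\begin{itemize}
\item A separating curve $w$ with $i(w,\alpha)=0$ avoids the interior of $\Sigma_\alpha$. Adjacent genus-1 curves have disjoint handles, and hence orthogonal planes.
\item Nonseparating curves in $\Sigma_\alpha$ correspond to primitive elements of $H_1(\Sigma_\alpha;\Z)$ up to sign, and two such curves satisfy $i(x,y)=|x\cdot y|$.
\item A maximal simplex of $\Cs$ cuts $\Sigma$ into $g$ handles and $g-2$ pairs of pants. It has $2g-3$ vertices, exactly $g$ of which are genus-1 curves.
\end{itemize}

A \emph{chain} is a sequence of curves in which consecutive terms meet once and all other pairs are disjoint. We write $N(\cdot)$ for a regular neighborhood. If $i(x,y)=1$, then $\partial(x,y)$ denotes the genus-1 curve $\partial N(x\cup y)$.

\subsection{Sharing pairs}

By a \emph{spine} we mean a chain $(x,y,x')$ with connected complement. Equivalently, the homology classes of $x,y,x'$ are linearly independent, in which case they span a direct summand of $H_1(\Sigma;\Z)$. The curves $\partial(x,y)$ and $\partial(y,x')$ are then a \emph{sharing pair}, and they \emph{share} $y$. The pair determines $y$, which is the only nonseparating curve lying in both handles. By change of coordinates, $\Mod^\pm(\Sigma)$ acts transitively on ordered sharing pairs.

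The next lemma is essentially \cite[Lem.\ 4.1]{BM}. We prove the version that we need.

\begin{lem}\label{lem:criterion}
Let $\alpha\ne\beta$ be genus-$1$ curves whose handles lie in a two-holed torus $R\subset\Sigma$ with connected complement. Suppose that there are separating curves $\xi,\eta$ with
\[i(\xi,\eta)=i(\xi,\alpha)=i(\eta,\beta)=0,\qquad i(\xi,\beta)\neq0,\qquad i(\eta,\alpha)\ne0.\]
Then $(\alpha,\beta)$ is a sharing pair.
\end{lem}

\begin{proof}
Take $\partial R$ to be geodesic. The hypotheses imply that $\xi\ne\eta$ and $\xi\neq\alpha$, and that $\xi$ enters the interior of $R$. So $\xi$ contains an essential arc $\xi_0$ in the pair of pants $R\setminus\Sigma_\alpha$ with endpoints on $\partial R$. Likewise $\eta$ contains an essential arc $\eta_0$ in $R\setminus\Sigma_\beta$, and this arc is disjoint from $\xi_0$.

Collapse the components of $\partial R$ to marked points $o_1,o_2$ on a torus. Then $R\setminus\Sigma_\alpha$ becomes a disk containing both marked points. Up to isotopy it contains a unique arc $\tau_\alpha$ from $o_1$ to $o_2$, and $\tau_\alpha$ determines $\alpha$. Either $\xi_0$ is $\tau_\alpha$, or it is a loop at one marked point that bounds a disk containing $\tau_\alpha$. The same holds for $\eta_0$ and $\tau_\beta$.

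Suppose that $\xi_0$ is a loop, say at $o_1$, bounding a disk $D$. If $\eta_0$ has an endpoint at $o_2$, then it lies in $D$ and, being essential, it is $\tau_\alpha$. If not, $\eta_0$ is a loop at $o_1$ bounding a disk $D'$ that contains $o_2$, and then $D$ and $D'$ are nested. In both cases $\tau_\alpha=\tau_\beta$, a contradiction. Hence $\xi_0=\tau_\alpha$, and similarly $\eta_0=\tau_\beta$.

These two arcs are not isotopic and have disjoint interiors, so their union is an essential simple loop. Identify the torus with $S^1\times S^1$ so that this loop is horizontal. Let $y$ be another horizontal circle, and let $x$ and $x'$ be vertical circles through interior points of $\tau_\beta$ and $\tau_\alpha$. Then $(x,y,x')$ is a chain with regular neighborhood $R$, and $\alpha=\partial(x,y)$ and $\beta=\partial(y,x')$.
\end{proof}

The following lemma recovers chains from sharing pairs; compare \cite[\S6.2]{HT}.

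\begin{lem}\label{lem:chains}
Let $\alpha_0,\alpha_1,\alpha_2,\alpha_3$ be genus-$1$ curves with $\alpha_0$ adjacent to $\alpha_3$. Suppose that $(\alpha_{j-1},\alpha_j)$ is a sharing pair that shares $y_j$, for $j=1,2,3$. Then $i(y_1,y_2)=i(y_2,y_3)=1$. In particular $\alpha_1=\partial(y_1,y_2)$ and $\alpha_2=\partial(y_2,y_3)$.
\end{lem}

\begin{proof}
Let $(x,y_2,x')$ be a spine for $(\alpha_1,\alpha_2)$, oriented so that $x\cdot y_2=x'\cdot y_2=1$. In homology, $y_1=kx+ly_2$ and $y_3=k'x'+l'y_2$, where $(k,l)$ and $(k',l')$ are primitive in $\Z^2$. The curves $y_1$ and $y_3$ lie in the disjoint handles of $\alpha_0$ and $\alpha_3$, so $0=y_1\cdot y_3=kl'-lk'$. After reorienting $y_3$ if necessary, $(k,l)=(k',l')$, and therefore $y_1-y_3=k(x-x')$. Some curve in $\Sigma_{\alpha_0}$ has algebraic intersection $1$ with $y_1-y_3$. Hence $k=\pm1$.
\end{proof}

\section{The finite rigid sets}\label{sec:rigid-set}

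Put $n=2g+2\ge8$. Let $S^2=P^+\cup P^-$ be the double of a regular right-angled hyperbolic $n$-gon, with vertices $p_j$ indexed cyclically by $\Z/n\Z$. We realize $\Sigma$, with its hyperbolic metric, as the double cover $\pi:\Sigma\to S^2$ branched at the $p_j$. Let $\iota$ be the deck transformation.

\paragraph{Chain curves.} Let $c_j$ be the preimage of the side $p_jp_{j+1}$, and write $T_j=T_{c_j}$. The curve $c_j$ meets each of $c_{j\pm1}$ once and is disjoint from the other chain curves. Any $2g$ consecutive chain curves give a basis of $H_1(\Sigma;\Z)$.

\paragraph{Triangle curves.} A triple $I\subset\Z/n\Z$ spans a geodesic triangle in each of $P^\pm$. The preimage of a regular neighborhood of this triangle is a handle, and we denote its boundary by $\tri{I}^\pm$. We set
\[s_j=\tri{j,j+1,j+2}^+=\tri{j,j+1,j+2}^-=\partial(c_j,c_{j+1}),\qquad t=\tri{0,1,3}^+,\]
and $S=\{s_j: j\in\Z/n\Z\}$. Two curves in $S$ are adjacent when their triples are disjoint. The twist $T_j$ covers the half twist about the side $p_jp_{j+1}$, so
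\begin{equation}\label{eqn:twist}
\{T_j^{\pm1}s_{j-2}\}=\{\tri{j-2,j-1,j+1}^\pm\},\qquad\{T_j^{\pm1}s_{j+1}\}=\{\tri{j,j+2,j+3}^\pm\},
\end{equation}
and $T_j$ fixes the other curves in $S$.

An embedded path of three arcs between branch points lifts to a spine. Thus each $(s_j,s_{j+1})$ is a sharing pair, and so are
\begin{equation}\label{eqn:pairs}
(s_{-1},t),\qquad(t,s_1),\qquad(s_0,\tri{0,1,3}^\pm).
\end{equation}
For the first two, use the paths $p_{-1}p_0p_1p_3$ and $p_0p_1p_3p_2$ in $P^+$. For the third, use $p_2p_0p_1p_3$, with $p_2p_0$ in $P^\mp$ and $p_1p_3$ in $P^\pm$.

\paragraph{Nonsymmetric curves.} The chain curves of odd index cut $\Sigma$ into two planar surfaces $\Sigma^\pm$, which are exchanged by $\iota$. A chain curve of even index meets each of them in one arc. For $j$ odd, let $b_j^\pm$ be the component of $\partial N(c_j\cup c_{j+1}\cup c_{j+2})$ in $\Sigma^\pm$. It meets each of $c_{j-1}$ and $c_{j+3}$ once. It is disjoint from the other chain curves and from every $b_k^\mp$. We set
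\[u_j^\pm=\partial(b_j^\pm,c_{j+3}),\qquad u=u_1^+.\]
Our initial set is
\[F=S\cup\{t,u\}.\]

\paragraph{Expansions.} A separating curve $v$ is \emph{determined} by a finite set $A\subset\Cs$ if it is the only separating curve with $i(v,a)=0$ for all $a\in A$. Given any $A\subset\Cs$, let $A^0=A$, and let $A^{k+1}$ consist of $A^k$ and all the curves determined by finite subsets of $A^k$. If $A$ is finite, so is each $A^k$.

Write $\overline A=\bigcup_kA^k$. If $B\subset\overline A$, then $\overline B\subset\overline A$. Also $h\overline A=\overline{hA}$ for $h\in\Mod^\pm(\Sigma)$. In particular, $hA\subset\overline A$ implies $h\overline A\subset\overline A$.

We will prove Theorem \ref{thm:main} in the following form.

\begin{thm}\label{thm:precise}
The finite sets $F^k$ exhaust $\Cs$. There is $k_0=k_0(g)$ such that, for $k\ge k_0$, every edge-preserving or incidence-preserving map $F^k\to\Cs$ is the restriction of a unique extended mapping class.
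\end{thm}

\paragraph{Symmetries.} Choose lifts $r,\rho,\kappa$ to $\Sigma$ of the following isometries of $S^2$, respectively: the rotation $p_j\mapsto p_{j+1}$ preserving $P^\pm$, the reflection that exchanges $P^\pm$ and fixes each $p_j$, and the half turn $p_j\mapsto p_{5-j}$.

Let $\Gamma$ be the group generated by the $T_j$. It contains $\iota=T_1\cdots T_{2g}T_{2g+1}^2T_{2g}\cdots T_1$. The half twists about the sides generate the mapping class group of the marked sphere, so $\Gamma$ also contains $\kappa$.

\section{The expansions of $F$ exhaust $\Cs$}\label{sec:exhaust}

This section carries out Step 1.

\begin{thm}[Exhaustion]\label{thm:exhaust}
We have $\overline F=\Cs$.
\end{thm}

We first give a rule for determining triangle curves, and then use it to show that $\overline F$ is invariant under $\Gamma$.

\begin{lem}\label{lem:rule}
Let $I$ be a triple, and let $J_1,\dots,J_m$ be triples whose union is the complement of $I$ in $\Z/n\Z$. Suppose that they can be ordered so that each one after the first meets an earlier one. Then $\tri{I}^\mp$ is determined by $\tri{J_1}^\pm,\dots,\tri{J_m}^\pm$.
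\end{lem}

\begin{proof}
The triangles spanned by the $J_k$ in $P^\pm$ are disjoint from the triangle spanned by $I$ in $P^\mp$, so $\tri{I}^\mp$ is disjoint from each $\tri{J_k}^\pm$. The sides of the former triangles make up a connected graph $U$ containing every $p_j$ with $j\notin I$. Each component of $S^2\setminus U$ is a disk. One of them contains the triangle of $I$, and the others contain no branch points. Thus $\Sigma\setminus\pi^{-1}(U)$ consists of disks and of one open one-holed torus, whose only separating curve is $\tri{I}^\mp$. Finally, $\pi^{-1}(U)$ is a union of closed geodesics inside the handles of the $\tri{J_k}^\pm$, so any separating curve disjoint from all the $\tri{J_k}^\pm$ avoids it.
\end{proof}

\begin{lem}\label{lem:symmetric}
The set $K=\overline{S\cup\{t\}}$ is invariant under $\Gamma$, and $K=\overline{S\cup\{r^jt\}}$ for every $j$.
\end{lem}

\begin{proof}
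In each row of the following table, the complement of the second triple is the union of the first triple and the interval. The interval meets the first triple and has at least three elements, so it is covered by overlapping triples of consecutive indices.
\[
\begin{array}{c|c|c}
\text{given}&\text{determined}&\text{interval}\\ \hline
\tri{0,1,3}^+&\tri{2,4,5}^-&6,\dots,n+1\\
\tri{2,4,5}^-&\tri{3,6,7}^+&8,\dots,n+2\\
\tri{3,6,7}^+&\tri{1,2,4}^-&5,\dots,n\\
\tri{3,6,7}^+&\tri{5,8,9}^-&10,\dots,n+4\\
\tri{5,8,9}^-&\tri{3,4,6}^+&7,\dots,n+2
\end{array}
\]
By Lemma \ref{lem:rule}, the second curve in each row is determined by the first curve and a subset of $S$. Hence $K$ contains $\tri{1,2,4}^-=r\rho t$ and $\tri{3,4,6}^+=r^3t$. The maps $r\rho$ and $r^3$ preserve $S$ and have finite order, so they preserve $K$. So does $\iota$, which fixes each curve in $S\cup\{t\}$. Since $(r\rho)^3r^{-3}$ is $\rho$ or $\iota\rho$, the set $K$ is invariant under $\rho$ and $r$. This gives the second assertion.

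It follows that $K$ contains the images of $\tri{0,1,3}^+$ and $\tri{2,4,5}^-$ under the group generated by $r$ and $\rho$. By (\ref{eqn:twist}), $T_j^{\pm1}S\subset K$ for all $j$. Moreover $T_j$ fixes $r^jt$, whose handle contains $c_j$. Therefore $T_j^{\pm1}K\subset K$.
\end{proof}

\begin{lem}\label{lem:hyperelliptic}
The set $\overline F$ is invariant under $\Gamma$, and it contains $u_3^+$ and $u_3^-$.
\end{lem}

\begin{proof}
For $j$ odd, consider the chain
\[(c_j,\ c_{j+1},\ b_{j+2}^\mp,\ c_{j+5},\dots,\ c_{j+n-3}).\]
It has length $2g-2$ and is disjoint from $b_j^\pm\cup c_{j+3}$. So its complement is an open one-holed torus whose only separating curve is $u_j^\pm$. Now consider the curves $s_j$, $u_{j+2}^\mp$, and $s_k$ for $j+5\le k\le j+n-4$. Each has the form $\partial(x,y)$ for consecutive terms $x,y$ of the chain, and every term occurs. Hence these curves determine $u_j^\pm$, and
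\[\overline{K\cup\{u_j^\pm\}}\subset\overline{K\cup\{u_{j+2}^\mp\}}.\]
The sequence $u_1^+,u_3^-,u_5^+,\dots$ is periodic, so $\overline F=\overline{K\cup\{v\}}$ for every term $v$ of this sequence. The term with index $j$ is fixed by $T_j$ and $T_{j+1}$, and these twists preserve $K$ by Lemma \ref{lem:symmetric}. Thus every generator of $\Gamma$ preserves $\overline F$. Lastly, $\overline F$ contains $u_3^-$, and hence also $\iota u_3^-=u_3^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exhaust}]
Let $E$ be the set of curves in $\overline F$ that are disjoint from at least one of $b_1^+$ and $b_1^-$.

\emph{Claim.} $\overline E=\overline F$.

We first deduce the theorem. The chain relation gives $T_{b_1^+}T_{b_1^-}=(T_1T_2T_3)^4\in\Gamma$. For $v\in E$, the curve $T_{b_1^+}^{\pm1}v$ is either $v$ or $(T_{b_1^+}T_{b_1^-})^{\pm1}v$, so it lies in $\overline F$. By the claim, $T_{b_1^+}$ preserves $\overline F$. The twists $T_1,\dots,T_{2g},T_{b_1^+}$ are the Humphries generators of $\Mod(\Sigma)$ \cite[\S4.4]{FM}. So $\overline F$ is invariant under $\Mod(\Sigma)$, and it contains every genus-1 curve. Given any other separating curve $v$, choose a chain of even length on each side of $v$ so that the complement of the two chains is an annulus. Then $v$ is determined by the curves $\partial(x,y)$, where $x,y$ are consecutive terms of one of these chains.

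\emph{Proof of Claim.} The only chain curves meeting $b_1^\pm$ are $c_0$ and $c_4$. So $E$ contains $s_j$ for $j\notin\{-1,0,3,4\}$. It contains $rt$, which lies in $N(c_1\cup c_2\cup c_3)$. It also contains $u$, which is disjoint from $b_1^+$, and $u_3^\pm$, which is disjoint from $b_1^\mp$. By Lemma \ref{lem:symmetric}, it remains to show that $s_{-1},s_0,s_3,s_4\in\overline E$. Note that $\kappa$ and $T_{-1}$ preserve both $\overline F$ and the pair $\{b_1^+,b_1^-\}$, so they preserve $\overline E$.

The curve $s_3$ is disjoint from $u_3^+,u_3^-,s_6,\dots,s_{n-2}$, and we check that these determine it. A separating curve disjoint from all of them avoids
\[b_3^+\cup b_3^-\cup c_6\cup c_7\cup\dots\cup c_{n-1}.\]
The complement of this set has two components. One is the two-holed torus $N(c_3\cup c_4\cup c_5)$ cut along an arc of $c_6$, which is the handle of $s_3$. The other is an annulus with nonseparating core $c_1$. Hence $s_3\in\overline E$, and so $s_0=\kappa s_3\in\overline E$.

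By (\ref{eqn:twist}), $\tri{-1,1,2}^+$ is one of $T_{-1}^{\pm1}s_0$, so it lies in $\overline E$. By Lemma \ref{lem:rule}, $s_4$ is determined by $\tri{-1,1,2}^+$, $s_0$, $s_1$, and the $s_j$ with $7\le j\le n-2$. Thus $s_4$ and $s_{-1}=\kappa s_4$ lie in $\overline E$.
\end{proof}

\section{A linear relation among separating curves}\label{sec:linear}

Let $M$ be the quotient of the free abelian group on the vertices of $\Cs$ by the relations
\begin{equation}\label{eqn:relation}
\sum_{v\in\Delta}[v]=\sum_{v\in\Delta'}[v]\qquad\text{for all maximal simplices }\Delta,\Delta'.
\end{equation}
The mapping class group acts on $M$. Step 2 is the following identity.

\begin{thm}[Linear relation]\label{thm:linear}
In $M$ we have $[T_3s_1]+[T_3^{-1}s_1]=2[s_1]$.
\end{thm}

\begin{proof}
Let $\delta=[T_3s_1]-[s_1]$, and let $G\le\Mod(\Sigma)$ be the stabilizer of $\delta$. The theorem says that $T_3^{-1}\delta=\delta$, so we must show that $T_3\in G$.

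The curves $s_1$ and $u$ cut the genus-2 subsurface $N=N(c_1\cup\dots\cup c_4)$ into two handles and a pair of pants. Extend $\{s_1,u,\partial N\}$ to a maximal simplex $\Delta$. The twist $T_3$ is supported in $N$, so it fixes every vertex of $\Delta$ other than $s_1$ and $u$. Relation (\ref{eqn:relation}) for $\Delta$ and $T_3\Delta$ gives a second expression
\[\delta=[u]-[T_3u].\]
An element of $\Mod(\Sigma)$ that fixes $c_3$ commutes with $T_3$. From the two expressions for $\delta$ we obtain:
\begin{itemize}
\item[($\dagger$)] Every element of $\Mod(\Sigma)$ that fixes $c_3$, and also fixes $s_1$ or $u$, belongs to $G$.
\end{itemize}

Let $d$ be the component of $\partial N(c_1\cup\dots\cup c_5)$ in $\Sigma^-$; when $g=3$ it is parallel to $c_7$. The curves $c_1,c_3,c_5,d$ bound a four-holed sphere $L\subset\Sigma^-$, in which $b_1^-$ and $b_3^-$ meet twice. The lantern relation \cite[\S5.1]{FM} reads
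\begin{equation}\label{eqn:lantern}
T_1\,T_3\,T_5\,T_d=T_{b_1^-}\,T_{b_3^-}\,T_w,
\end{equation}
where $w$ is one of the two curves in $L$ that meet each of $b_1^-$ and $b_3^-$ twice. The twists $T_1,T_5,T_d,T_{b_1^-}$ fix $c_3$ and $s_1$. The twist $T_{b_3^-}$ fixes $c_3$ and $u$, since $b_3^-$ is disjoint from $c_3$, $c_4$ and $b_1^+$. By ($\dagger$), these five twists lie in $G$.

It remains to treat $T_w$. Let $R$ be the two-holed torus $N(c_1\cup c_2\cup c_3)$, bounded by $b_1^\pm$, and let $Q\subset L$ be the pair of pants bounded by $b_1^-,c_5,d$. Define $h$ to be the identity on $R$, and on $Q$ to be a half twist that fixes $b_1^-$ pointwise and exchanges $c_5$ and $d$. The complement of $R\cup Q$ is connected, since it consists of the planar surfaces $\Sigma^+\setminus R$ and $\Sigma^-\setminus L$ glued along $c_7,c_9,\dots,c_{n-1}$. Its boundary components are $b_1^+$, $c_5$ and $d$. So $h$ extends to an orientation-preserving homeomorphism of $\Sigma$, and $h\in G$ by ($\dagger$).

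The two curves in $L$ that meet each of $b_1^-$ and $b_3^-$ twice are $h(b_3^-)$ and $h^{-1}(b_3^-)$. Therefore $T_w=h^{\pm1}T_{b_3^-}h^{\mp1}\in G$. Now (\ref{eqn:lantern}) shows that $T_3\in G$.
\end{proof}

\section{Edge-preserving maps and sharing pairs}\label{sec:sharing}

We say that a statement about $\phi$ holds \emph{eventually} if there is a finite set $W\subset\Cs$ such that the statement is true for every edge-preserving map $\phi:Z\to\Cs$ with $Z\supset W$. If finitely many statements hold eventually, then so does their conjunction. If a statement about the images of curves $\alpha_1,\dots,\alpha_m$ holds eventually, then so does the same statement about the images of $h\alpha_1,\dots,h\alpha_m$, for any $h\in\Mod^\pm(\Sigma)$: replace $W$ by $hW$. In particular, a statement proved for one sharing pair holds for each sharing pair.

\begin{thm}[Sharing pairs are eventually preserved]\label{thm:sharing}
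If $(\alpha,\beta)$ is a sharing pair, then eventually $(\phi(\alpha),\phi(\beta))$ is a sharing pair.
\end{thm}

We show in turn that each of the following holds eventually, for any given genus-1 curve $\gamma$, sharing pair $(\alpha,\beta)$ and index $j$.
\begin{enumerate}[(A)]
\item The curve $\phi(\gamma)$ has genus 1.
\item The planes $V_{\phi(\alpha)}$ and $V_{\phi(\beta)}$ have nonzero intersection.
\item These two planes are distinct, and $\phi(s_j)$ intersects both $\phi(s_{j+1})$ and $\phi(s_{j+2})$.
\item The handles of $\phi(\alpha)$ and $\phi(\beta)$ lie in a two-holed torus with connected complement.
\item The curves $\phi(\alpha)$ and $\phi(\beta)$ are a sharing pair.
\end{enumerate}

An edge-preserving map is injective on each simplex. All maximal simplices of $\Cs$ have the same size, so it takes each one in its domain bijectively to another. The identity in Theorem \ref{thm:linear} is a sum of finitely many relations (\ref{eqn:relation}). Once the domain of $\phi$ contains the simplices involved, we can apply $\phi$ to each of these relations. So eventually
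\begin{equation}\label{eqn:image}
[\phi(T_3s_1)]+[\phi(T_3^{-1}s_1)]=2[\phi(s_1)]\quad\text{in }M.
\end{equation}
By (\ref{eqn:twist}), $(s_1,T_3s_1)$ is the image under $r$ of a pair in (\ref{eqn:pairs}), so it is a sharing pair.

\begin{proof}[Proof of (A)]
Let $f(v)=1$ if $v$ has genus 1, and $f(v)=0$ otherwise. The sum of $f$ on any maximal simplex is $g$, so $f$ defines a homomorphism $M\to\Z$. Since $f$ takes only the values $0$ and $1$ on curves, (\ref{eqn:image}) forces $f(\phi(s_1))=f(\phi(T_3s_1))$. Thus $f\circ\phi$ eventually takes equal values on the two curves of any given sharing pair.

Applying this along $s_0,s_1,s_2,s_3$, we get the same conclusion for the adjacent curves $s_0$ and $s_3$. By change of coordinates, it holds for any given pair of adjacent genus-1 curves. Now choose a maximal simplex $\Delta$ containing $\gamma$. Eventually $f\circ\phi$ is constant on the $g$ genus-1 vertices of $\Delta$. The constant is $1$, because $f$ vanishes on only $g-3$ vertices of $\phi(\Delta)$.
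\end{proof}

\begin{proof}[Proof of (B)]
For a genus-1 curve $v$, let $\omega_v=x\wedge y\in\Lambda^2H_1(\Sigma;\Q)$, where $x,y\in V_v$ and $x\cdot y=1$. For other separating curves let $\omega_v=0$. The sum of the $\omega_v$ over any maximal simplex is the bivector dual to the intersection form. So $v\mapsto\omega_v$ defines a homomorphism on $M$, and (\ref{eqn:image}) gives
\[\omega_{\phi(T_3^{-1}s_1)}=2\,\omega_{\phi(s_1)}-\omega_{\phi(T_3s_1)}.\]
Each $\omega_v$ satisfies $\omega_v\wedge\omega_v=0$. Squaring both sides therefore yields $\omega_{\phi(s_1)}\wedge\omega_{\phi(T_3s_1)}=0$. By (A), the curves $\phi(s_1)$ and $\phi(T_3s_1)$ have genus 1, so this says that their planes have nonzero intersection.
\end{proof}

\begin{proof}[Proof of (C)]
Write $V_j=V_{\phi(s_j)}$. Two orthogonal nondegenerate planes meet only in $0$. By (B), then, $V_j$ is not orthogonal to $V_{j+1}$.

Nor is $V_j$ orthogonal to $V_{j+2}$. To see this, use (B) to choose nonzero vectors $x\in V_j\cap V_{j+1}$ and $y\in V_{j+1}\cap V_{j+2}$. If $V_j\perp V_{j+2}$, then $x$ and $y$ are orthogonal vectors in the nondegenerate plane $V_{j+1}$, so they are proportional. Then $x\in V_j\cap V_{j+2}=0$, a contradiction.

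On the other hand $V_j\perp V_{j+3}$, because $s_j$ and $s_{j+3}$ are adjacent. Since neither $V_{j+1}$ nor $V_{j+2}$ is orthogonal to $V_{j+3}$, both differ from $V_j$. As $(s_j,s_{j+1})$ is a sharing pair, this proves the first assertion. The second follows because genus-1 curves with intersection number zero have equal or orthogonal planes.
\end{proof}

\begin{proof}[Proof of (D)]
The surface $\Sigma$ is a union of $g-1$ two-holed tori glued in a cycle. Each has connected complement, so each contains a sharing pair $(\alpha_k,\beta_k)$. By change of coordinates we may assume $(\alpha_1,\beta_1)=(\alpha,\beta)$. Curves from different pairs are adjacent, so by (A) the sets $\Sigma_{\phi(\alpha_k)}\cup\Sigma_{\phi(\beta_k)}$ are defined and pairwise disjoint. Each is connected by (B).

Let $Q_k$ be a thin regular neighborhood of the $k$th set, together with its complementary disks. A disk cannot contain a handle, so the $Q_k$ are pairwise disjoint, and no component of the complement of their union is a disk. Hence
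\[\sum_{k=1}^{g-1}\chi(Q_k)\ge\chi(\Sigma)=-2(g-1).\]
By (C), the image of $H_1(Q_k;\Q)$ in $H_1(\Sigma;\Q)$ has dimension at least $3$. Since $Q_k$ is connected and has nonempty boundary, $\chi(Q_k)\le-2$. So $\chi(Q_k)=-2$ for every $k$. In particular $Q_1$, which has positive genus, is a two-holed torus. Its first homology injects into that of $\Sigma$, so its boundary curves are nonseparating and its complement is connected.
\end{proof}

\begin{proof}[Proof of (E)]
It suffices to treat $(\alpha,\beta)=(s_0,s_1)$. The curve $s_3$ is adjacent to $s_0$ and to $s_{-2}$, and $s_{-2}$ is adjacent to $s_1$. By (C), $\phi(s_3)$ intersects $\phi(s_1)$, and $\phi(s_{-2})$ intersects $\phi(s_0)$. By (C) and (D), Lemma \ref{lem:criterion} applies to $\phi(s_0)$ and $\phi(s_1)$, with $\xi=\phi(s_3)$ and $\eta=\phi(s_{-2})$. This proves (E), which is Theorem \ref{thm:sharing}.
\end{proof}

\section{The sets $F^k$ are rigid}\label{sec:rigidity}

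We now carry out Step 4 and finish the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:F}
Eventually, $\phi$ agrees on $F$ with an extended mapping class.
\end{prop}

\begin{proof}
Let $u'=\partial(c_0,b_1^+)$. The curve $b_1^+$ is homologous to $\pm c_1\pm c_3$, so any three consecutive terms of the chain $(c_{-1},c_0,b_1^+,c_4,c_5)$ form a spine. Thus $(s_{-1},u')$, $(u',u)$ and $(u,s_4)$ are sharing pairs. By Theorem \ref{thm:sharing}, we may assume that $\phi$ preserves these three pairs, the pairs (\ref{eqn:pairs}), and all the pairs $(s_{j-1},s_j)$. We will compose $\phi$ with extended mapping classes until it fixes $F$ pointwise.

\paragraph{The curves $s_j$.} Let $d_j$ be the curve shared by $\phi(s_{j-1})$ and $\phi(s_j)$. Lemma \ref{lem:chains}, applied to the images of $s_{j-1},\dots,s_{j+2}$, gives $i(d_j,d_{j+1})=1$ and $\phi(s_j)=\partial(d_j,d_{j+1})$. If $2\le k-j\le n/2$, then $s_{j-1}$ and $s_k$ are adjacent, so $d_j$ and $d_k$ lie in disjoint handles. Thus the $d_j$ have the same intersection numbers as the $c_j$.

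By change of coordinates we may assume that $d_j=c_j$ for $1\le j\le 2g$. The curve $d_0$ lies in the complement of $c_2\cup\dots\cup c_{2g}$, which is an annulus with core $c_0$. So $d_0=c_0$, and likewise $d_{2g+1}=c_{2g+1}$. Hence $\phi$ fixes $S$ pointwise.

\paragraph{The curve $t$.} Apply Lemma \ref{lem:chains} to $s_{-2},s_{-1},\phi(t),s_1$. It gives $\phi(t)=\partial(y_2,y_3)$, with $y_2$ in the handle of $s_{-1}$ and $y_3$ in the handle of $s_1$. Since $t$ is adjacent to $s_{-3}$, so is $\phi(t)$, and therefore $y_2$ is disjoint from $c_{-2}$. This forces $y_2=c_0$. Then $y_3$ meets $c_0$ once, so $y_3=T_2^mc_1$ for some $m\in\Z$, and $\phi(t)=T_2^ms_0$.

The integral homology groups of the handles of $s_0$ and $\phi(t)$ together span the subgroup generated by $c_0$, $c_1$ and $mc_2$. This is a direct summand of rank $3$, because $(s_0,\phi(t))$ is a sharing pair. So $m=\pm1$, and $\phi(t)$ is $t$ or $\rho t$ by (\ref{eqn:twist}). Since $\rho$ fixes $S$ pointwise, we may assume that $\phi(t)=t$.

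\paragraph{The curve $u$.} Apply Lemma \ref{lem:chains} to $s_{-1},\phi(u'),\phi(u),s_4$. It gives $\phi(u)=\partial(y_2,y_3)$, where now $y_2$ lies in the handles of both $\phi(u')$ and $\phi(u)$, and $y_3$ lies in the handle of $s_4$. Since $u$ is adjacent to $s_6$, the curve $y_3$ is disjoint from $c_6$. So $y_3=c_4$.

The curve $u$ is adjacent to $s_1$ and to $s_6,\dots,s_{n-2}$, while $u'$ is adjacent to $s_2$ and $s_5$. Hence $y_2$ is disjoint from every chain curve other than $c_0$ and $c_4$. The complement of these chain curves consists of two annuli, with cores $b_1^\pm$. So $\phi(u)$ is $u$ or $\iota u$. Since $\iota$ fixes $S\cup\{t\}$ pointwise, we may assume that $\phi(u)=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
The $F^k$ exhaust $\Cs$ by Theorem \ref{thm:exhaust}. Let $W\supset F$ be a finite set provided by Proposition \ref{prop:F}. For each edge $\{\alpha,\beta\}$ of $W$, choose a separating curve that is disjoint from $\alpha$ and intersects $\beta$. For example, apply to $\beta$ a high power of a pseudo-Anosov map of the side of $\alpha$ containing it. Choose $k_0$ so that $F^{k_0}$ contains $W$ and these finitely many curves.

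Let $k\ge k_0$, and let $\phi:F^k\to\Cs$ be edge preserving or incidence preserving. In the second case, the additional curves prevent $\phi$ from collapsing an edge of $W$. So in both cases $\phi|_W$ is edge preserving, and there is $h\in\Mod^\pm(\Sigma)$ such that $\psi=h^{-1}\phi$ fixes $F$ pointwise.

Suppose that $\psi$ fixes $F^j$ pointwise for some $j<k$, and let $v$ be determined by $A\subset F^j$. Since $\psi$ is simplicial, $i(\psi(v),a)=0$ for all $a\in A$, and so $\psi(v)=v$. By induction, $\phi=h$ on $F^k$.

For uniqueness, the same induction shows that an extended mapping class fixing $F$ pointwise fixes every separating curve. It then fixes every nonseparating curve, since each is shared by some sharing pair. For $g\ge3$ the group $\Mod^\pm(\Sigma)$ acts faithfully on curves \cite{ivanov}, so this mapping class is trivial.
\end{proof}

Theorem \ref{thm:main} follows on setting $X_m=F^{k_0+m}$.

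\begin{proof}[Proof of Corollary \ref{cor:main}]
An edge-preserving self-map of $\Cs$ agrees on each $X_m$ with an extended mapping class. By uniqueness on $X_1$, this class does not depend on $m$. This proves (i). The complex $\mathcal C(\Sigma)$ has infinite diameter \cite{MM}, and every curve is disjoint from a separating curve. So $\Cs$ has infinite diameter, and the diameters of the $X_m$ tend to infinity. This proves (ii).
\end{proof}

\section{A homologically nontrivial sphere}\label{sec:homology}

This section is independent of \S\S\ref{sec:exhaust}--\ref{sec:rigidity}. We need only one feature of $Y^s$: by its definition \cite[\S3, \S7]{HT}, it contains the subcomplex spanned by the separating curves $\partial N(c_j\cup\dots\cup c_k)$ that come from an even number of consecutive chain curves. We detect homology using a rational version of the poset of decompositions studied by van der Kallen and Looijenga \cite{vdKL}.

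\begin{proof}[Proof of Theorem \ref{thm:homology}]
For $1\le k\le g-1$, let
\[\alpha_k=\partial N(c_{-k}\cup\dots\cup c_{k-1}),\qquad\beta_k=\partial N(c_{-k+1}\cup\dots\cup c_k).\]
Let $A_k,B_k\subset H_1(\Sigma;\Q)$ be the spans of these two chains. They are nondegenerate of dimension $2k$, and $A_k\cap B_k$ has dimension $2k-1$. In particular $\alpha_k\ne\beta_k$. For $k<l$, each chain of level $k$ is contained in each chain of level $l$, so curves of different levels are adjacent. Thus $Y^s$ contains the join
\[O=\{\alpha_1,\beta_1\}*\dots*\{\alpha_{g-1},\beta_{g-1}\}\cong S^{g-2}.\]

Let $\mathcal D$ be the poset of unordered decompositions of $H_1(\Sigma;\Q)$ as an orthogonal direct sum of at least two nonzero subspaces, ordered by refinement. A decomposition has between $2$ and $g$ parts, so the order complex $|\mathcal D|$ has dimension $g-2$. For a simplex $\sigma$ of $\Cs$, let $D(\sigma)\in\mathcal D$ consist of the nonzero images of the first homology groups of the components of $\Sigma\setminus\sigma$. The map $D$ is order preserving, so it is a simplicial map from the barycentric subdivision of $\Cs$ to $|\mathcal D|$.

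We claim that $D$ is injective on the simplices of $O$. Such a simplex $\sigma$ corresponds to a flag containing at most one of $A_k,B_k$ for each $k$. Adjoin $0$ and $H_1(\Sigma;\Q)$ to the flag. The parts of $D(\sigma)$ are then the spaces $U''\cap(U')^\perp$ for consecutive terms $U'\subset U''$, and each term of the flag is a sum of parts.

Conversely, suppose that $U\in\{A_k,B_k\}$ is a sum of parts. If the flag had no term of level $k$, then $U$ would lie strictly between two consecutive terms. It would then meet some part in a nonzero proper subspace, which is impossible. If the flag contained the other space of level $k$, then $A_k\cap B_k$ would be a sum of parts, although its dimension is odd. So $U$ belongs to the flag. Hence $D(\sigma)$ determines $\sigma$, as claimed.

It follows that $D$ embeds the barycentric subdivision of $O$ in $|\mathcal D|$, and so it takes the fundamental cycle of $O$ to a nonzero $(g-2)$-cycle. Since $|\mathcal D|$ has no $(g-1)$-simplices, no nonzero multiple of this cycle is a boundary. Therefore $[O]$ has infinite order in $H_{g-2}(\Cs;\Z)$.
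\end{proof}

\begin{thebibliography}{BBM15}

\bibitem[AL13]{AL} J.~Aramayona and C.~J.~Leininger, \emph{Finite rigid sets in curve complexes}, J. Topol. Anal. \textbf{5} (2013), 183--203.

\bibitem[AL16]{AL2} J.~Aramayona and C.~J.~Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. \textbf{282} (2016), 257--283.

\bibitem[BBM15]{BBM} J.~Birman, N.~Broaddus and W.~Menasco, \emph{Finite rigid sets and homologically nontrivial spheres in the curve complex of a surface}, J. Topol. Anal. \textbf{7} (2015), 47--71.

\bibitem[BM04]{BM} T.~E.~Brendle and D.~Margalit, \emph{Commensurations of the Johnson kernel}, Geom. Topol. \textbf{8} (2004), 1361--1384; addendum, Geom. Topol. \textbf{12} (2008), 97--101.

\bibitem[DP24]{dP} R.~De Pool, \emph{Finite rigid sets of the non-separating curve complex}, Forum Math. \textbf{36} (2024), 995--1012.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

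\bibitem[Gle57]{gleason} A.~M.~Gleason, \emph{Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. \textbf{6} (1957), 885--893.

\bibitem[HH16a]{HH1} J.~Hern\'andez Hern\'andez, \emph{Exhaustion of the curve graph via rigid expansions}, arXiv:1611.08010.

\bibitem[HH16b]{HH2} J.~Hern\'andez Hern\'andez, \emph{Edge-preserving maps of curve graphs}, arXiv:1611.08328.

\bibitem[HT21]{HT} J.~Huang and B.~Tshishiku, \emph{Finite rigid sets and the separating curve complex}, arXiv:2109.06986.

\bibitem[Irm17]{irmak} E.~Irmak, \emph{Edge preserving maps of the nonseparating curve graphs, curve graphs and rectangle preserving maps of the Hatcher--Thurston graphs}, arXiv:1708.05290.

\bibitem[Iva97]{ivanov} N.~V.~Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no.~14, 651--666.

\bibitem[KL10]{vdKL} W.~van der Kallen and E.~Looijenga, \emph{Spherical complexes attached to symplectic lattices}, arXiv:1001.0883.

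\bibitem[Kid09]{kida} Y.~Kida, \emph{The co-Hopfian property of the Johnson kernel and the Torelli group}, arXiv:0911.3923.

\bibitem[Loo10]{looijenga} E.~Looijenga, \emph{Connectivity of complexes of separating curves}, arXiv:1001.0823.

\bibitem[MM99]{MM} H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MP25]{MP} D.~Minahan and A.~Putman, \emph{Presentations of representations}, arXiv:2504.00224.

\end{thebibliography}

\end{document}
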